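\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\hg}{\mathcal{H}_g}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Mp}{\mathcal{M}_p}
\newcommand{\om}{\omega}
\newcommand{\ho}{\widehat{\omega}}
\newcommand{\hn}{\widehat{\nu}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}

\begin{document}

\title[An elementary approach to generalized Hilbert operators]
{An elementary approach to generalized Hilbert operators on weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pel\'aez and R\"atty\"a that
describes the symbols $g$ for which
\[
\hg(f)(z)=\int_0^1f(t)g'(tz)\,dt
\]
is bounded from $A^p_\om$ to $A^q_\om$, where $\om$ is a regular weight
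satisfying a Muckenhoupt type condition. The upper estimate comes from
Minkowski's inequality. The lower estimate comes from the same inequality,
applied after an integration by parts to a nondecreasing $f$. No block
decomposition, multiplier theorem or Riesz projection is needed. The proof
covers all $1<p,q<\infty$, gives the two-sided estimates for the operator
norm, and applies also to $q=1$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\h(\D)$ for the set of analytic functions in the unit disc $\D$. By a
\emph{radial weight} we mean an integrable function $\om:\D\to(0,\infty)$
that depends only on $|z|$. For $1\le p<\infty$, the \emph{weighted Bergman
space} $A^p_\om$ is the set of $f\in\h(\D)$ with
\[
\|f\|_{A^p_\om}^p=\frac1\pi\int_\D|f(z)|^p\om(z)\,dx\,dy<\infty .
\]
The \emph{generalized Hilbert operator} with symbol $g\in\h(\D)$ sends a
function $f$, integrable on $[0,1)$, to the analytic function
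\[
\hg(f)(z)=\int_0^1f(t)g'(tz)\,dt,\quad z\in\D .
\]
When $g'(z)=1/(1-z)$, this is the \emph{classical Hilbert operator} $\h$.

Galanopoulos, Girela, Pel\'aez and Siskakis~\cite{GGPS} introduced $\hg$ and
showed that a mean Lipschitz condition on $g$ characterizes its boundedness on
the standard Bergman spaces $A^p_\alpha$, $-1<\alpha<p-2$. Pel\'aez and
R\"atty\"a~\cite{PR} then characterized the bounded operators
$\hg:A^p_\om\to A^q_\om$ for all $1<p,q<\infty$ and a large class of radial
weights. Their proof cuts Maclaurin series into blocks adapted to $\om$. It
needs decomposition norms for the Bergman space and for the spaces of symbols,
the M.~Riesz projection theorem, and smooth Hadamard products that invert the
moments of the test functions. Blocks of coefficients remain a basic tool in
later work. They are used by Pel\'aez and Seco~\cite{PS} for Hilbert spaces
induced by doubling weights, and by Norrbo, Pel\'aez and Wu~\cite{NPW} and
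Galanopoulos and Girela~\cite{GG} for Hardy spaces. See the introduction
of~\cite{NPW} for further references.

The aim of this note is to prove the theorem of Pel\'aez and R\"atty\"a
without looking at coefficients. We compare the integral means of $\hg(f)$ and
of $g'$ directly, in both directions, and the rest is Hardy's and H\"older's
inequalities on $[0,1)$. No result of the papers above is assumed, and the two
Hardy inequalities that we need are proved in the text.

\section{Preliminaries and main results}

For $f\in\h(\D)$, $1\le q<\infty$ and $0\le r<1$, put
\[
M_q(r,f)=\left(\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^q\,d\theta\right)^{\frac1q},
\qquad M_\infty(r,f)=\max_{|z|=r}|f(z)| .
\]
These means are nondecreasing in $r$, and
$\|f\|^q_{A^q_\om}=2\int_0^1M_q^q(r,f)\om(r)r\,dr$. The notation
$X\lesssim Y$ means that $X\le CY$ with $C$ depending only on the exponents
and the weights, and $X\asymp Y$ means that $X\lesssim Y\lesssim X$. In
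particular, constants never depend on $g$. Norms may be infinite, and
$p'=p/(p-1)$.

Let $\ho(r)=\int_r^1\om(t)\,dt$. A continuous radial weight is
\emph{regular}, written $\om\in\R$, if
\begin{equation}\label{eq:regular}
\ho(r)\asymp(1-r)\om(r),\quad 0\le r<1 .
\end{equation}
For $1<p<\infty$, we write $\om\in\Mp$ if
\begin{equation}\label{eq:Mp}
\sup_{0<r<1}\left(\int_r^1\ho(t)^{-\frac1{p-1}}\,dt\right)^{p-1}
\int_0^r\frac{\ho(t)}{(1-t)^p}\,dt<\infty .
\end{equation}

For $q>1$, the following result is \cite[Theorem~1]{PR}.

\begin{theorem}\label{th:main}
Let $1<p<\infty$, $1\le q<\infty$, $\om\in\R\cap\Mp$ and $g\in\h(\D)$.
\begin{enumerate}
\item[\rm(i)] If $p\le q$, then
\[
\|\hg\|_{(A^p_\om,A^q_\om)}\asymp
\sup_{0<r<1}\frac{M_q(r,g')(1-r)^{1-\frac1p}}{\ho(r)^{\frac1p-\frac1q}} .
\]
\item[\rm(ii)] If $q<p$ and $\frac1s=\frac1q-\frac1p$, then
\[
\|\hg\|_{(A^p_\om,A^q_\om)}\asymp
\left(\int_0^1M_q^s(r,g')(1-r)^{s\left(1-\frac1q\right)}\ho(r)\,dr\right)^{\frac1s}.
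\]
\end{enumerate}
In each case, $\hg:A^p_\om\to A^q_\om$ is bounded if and only if the
right-hand side is finite.
\end{theorem}

In the notation of \cite{PR}, the right-hand sides are, by definition, the
norm of $g-g(0)$ in $\Lambda\big(q,\frac1p,\ho^{\frac1p-\frac1q}\big)$ and the
norm of $g'$ in $H\big(q,s,\ho_{s(1-\frac1q)}\big)$.

We will deduce Theorem~\ref{th:main} from a comparison between $\hg$ and a
multiplication operator on $[0,1)$. For a function $u$ on this interval, set
\[
\|u\|_q^q=\int_0^1|u|^q\,\ho\,dr,\qquad
\|u\|_{L^q_\om}^q=\int_0^1|u|^q\,\om\,dr,\qquad
Au(r)=\frac1{1-r}\int_r^1u(t)\,dt .
\]
Given $g$ and $q$, we write throughout
\[
m(r)=M_q(r,g'),\qquad b(r)=(1-r)^{1-\frac1q}\,m(r).
\]

\begin{theorem}\label{th:comparison}
Let $1\le q<\infty$, $\om\in\R$ and $g\in\h(\D)$.
\begin{enumerate}
\item[\rm(i)] If $f$ is integrable on $[0,1)$, then
$\|\hg(f)\|_{A^q_\om}\lesssim\big\|b\,(|f|+A|f|)\big\|_q$.
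\item[\rm(ii)] If $f\in C^1([0,1])$ is nonnegative and nondecreasing, then
$\|bf\|_q\lesssim\|\hg(f)\|_{A^q_\om}$.
\end{enumerate}
\end{theorem}

The main simplification is part (ii). It rests on a converse to Minkowski's
inequality, Lemma~\ref{le:reverse} below, which we have not met in the
literature. Several other ideas are taken from~\cite{PR}. The scheme for
part~(i), which is to apply Minkowski's inequality, split the integral at $r$
and use Hardy's inequality, appears in \cite[Section~4]{PR} for the derivative
of $\h(f)$. Here it is applied to $\hg(f)$ itself, for every $g$. The passage
to $[0,1)$ through $M_\infty(r,f)$, the use of a pointwise growth bound when
$q\ge p$, and the test functions $\h(\phi)$ with $\phi$ modelled on $b^{s/p}$
also come from \cite[Sections~4 and~6]{PR}.

Section~\ref{sec:weights} collects the classical inequalities that we use.
Theorem~\ref{th:comparison} is proved in Section~\ref{sec:monotone}, and
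Theorem~\ref{th:main} in Section~\ref{sec:proof}. Section~\ref{sec:further}
records what the argument gives for two different weights.

\section{Background on weights and Hardy inequalities}\label{sec:weights}

The two lemmas of this section are known. We write $r^*=\frac{1+r}2$.

\begin{letterlemma}\label{le:regular}
Let $\om\in\R$ and $1\le q<\infty$. Then $\ho(r)\asymp\ho(r^*)$. Moreover, for
every measurable $u\ge0$ and every $h\in\h(\D)$,
\begin{gather}
\int_0^1u(r^*)\om(r)\,dr\lesssim\int_0^1u(r)\om(r)r\,dr,\label{eq:shift}\\
\left\|\int_0^ru(t)\,dt\right\|_{L^q_\om}\lesssim\|(1-r)u(r)\|_{L^q_\om},\label{eq:hardy}\\
\|M_\infty(r,h)\|_q+\|(1-r)M_q(r,h')\|_{L^q_\om}\lesssim\|h\|_{A^q_\om}.\label{eq:cauchy}
\end{gather}
\end{letterlemma}

\begin{proof}
By \eqref{eq:regular},
\[
0\le\log\frac{\ho(r)}{\ho(r^*)}=\int_r^{r^*}\frac{\om(t)}{\ho(t)}\,dt
\lesssim\int_r^{r^*}\frac{dt}{1-t}=\log2 .
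\]
Hence $\ho(r)\asymp\ho(r^*)$, and so $\om(r)\asymp\om(r^*)$. Since
$r^*\ge\frac12$, a change of variable gives \eqref{eq:shift}.

In \eqref{eq:hardy} we may assume, by monotone convergence, that $u$ is
bounded. Then $U(r)=\int_0^ru(t)\,dt$ has finite norm, and the claim follows
from Fubini's theorem, \eqref{eq:regular} and H\"older's inequality:
\[
\|U\|_{L^q_\om}^q=q\int_0^1U^{q-1}u\,\ho\,dr
\lesssim\|U\|_{L^q_\om}^{q-1}\,\|(1-r)u\|_{L^q_\om}.
\]

Finally, the Poisson and Cauchy formulas on the circle $|z|=r^*$ give the
standard estimates
\[
M_\infty^q(r,h)\le\frac4{1-r}M_q^q(r^*,h),\qquad
M_q(r,h')\le\frac2{1-r}M_q(r^*,h).
\]
Together with \eqref{eq:regular} and \eqref{eq:shift}, they imply
\eqref{eq:cauchy}.
\end{proof}

The condition $\om\in\Mp$ enters only through the next lemma. It is a case of
Muckenhoupt's theorem \cite[Theorem~2]{M}, and we recall his argument.

\begin{letterlemma}\label{le:muck}
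Let $1<p<\infty$ and $\om\in\Mp$. If $\phi\ge0$ and $\|\phi\|_p<\infty$, then
$\phi$ is integrable on $[0,1)$ and $\|A\phi\|_p\lesssim\|\phi\|_p$.
\end{letterlemma}

\begin{proof}
Let $S(r)=\int_r^1\ho^{-\frac1{p-1}}\,dt$ and
$W(r)=\int_0^r\ho(t)(1-t)^{-p}\,dt$, so that \eqref{eq:Mp} reads
$S^{p-1}W\lesssim1$. In particular $S(0)<\infty$, and $\phi$ is integrable by
H\"older's inequality. Since
$\int_r^1S^{-1/p}\,\ho^{-\frac1{p-1}}\,dt=p'S(r)^{1/p'}$, H\"older's
inequality also gives
\[
\left(\int_r^1\phi\,dt\right)^p
\lesssim S(r)^{\frac{p-1}{p'}}\int_r^1\phi^pS^{\frac1{p'}}\ho\,dt
\lesssim W(r)^{-\frac1{p'}}\int_r^1\phi^pS^{\frac1{p'}}\ho\,dt .
\]
Multiply by $W'(r)$, integrate, and use Fubini's theorem to get
\[
\|A\phi\|_p^p\lesssim\int_0^1\phi^pS^{\frac1{p'}}W^{\frac1p}\,\ho\,dt
\lesssim\|\phi\|_p^p.\qedhere
\]
\end{proof}

\section{The role of monotone functions}\label{sec:monotone}

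For integrable $f$, Minkowski's inequality gives
\begin{equation}\label{eq:minkowski}
M_q(r,\hg(f))\le\int_0^1|f(t)|\,m(tr)\,dt .
\end{equation}
When $f$ is nonnegative and nondecreasing, this has a converse. An
integration by parts produces one leading term, from which all the others are
subtracted, much as summation by parts does in the classical proof of the
Enestr\"om--Kakeya theorem.

\begin{lemma}\label{le:reverse}
Let $1\le q<\infty$ and $g\in\h(\D)$. Let $f\in C^1([0,1])$ be nonnegative and
nondecreasing, and put $h(z)=z\,\hg(f)(z)$. Then
\[
\int_0^rf(t)m(t)\,dt\le r\int_0^1f(t)m(tr)\,dt\le\int_0^rM_q(\rho,h')\,d\rho,
\quad 0<r<1 .
\]
\end{lemma}

\begin{proof}
The first inequality follows from $f(tr)\le f(t)$ and a change of variable.
For the second we may assume that $g(0)=0$. Integration by parts gives
\[
h(z)=f(1)g(z)-\int_0^1f'(t)g(tz)\,dt .
\]
Differentiate in $z$. Since $f(1)\ge0$ and $f'\ge0$, Minkowski's inequality
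yields
\[
M_q(\rho,h')\ge f(1)m(\rho)-\int_0^1f'(t)\,t\,m(t\rho)\,dt .
\]
Now put $G(r)=\int_0^rm(\rho)\,d\rho$, integrate over $0<\rho<r$, and undo the
integration by parts:
\[
\int_0^rM_q(\rho,h')\,d\rho\ge f(1)G(r)-\int_0^1f'(t)G(tr)\,dt
=r\int_0^1f(t)m(tr)\,dt.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comparison}]
By \eqref{eq:regular}, every measurable $u$ satisfies
\begin{equation}\label{eq:convert}
\|bu\|_q\asymp\|(1-r)mu\|_{L^q_\om}.
\end{equation}

(i). Since $m(tr)\le\min\{m(t),m(r)\}$, \eqref{eq:minkowski} gives
\[
M_q(r,\hg(f))\le\int_0^r|f(t)|m(t)\,dt+(1-r)\,m(r)\,A|f|(r).
\]
Take norms in $L^q_\om$, apply \eqref{eq:hardy} to the first term, and use
\eqref{eq:convert}.

(ii). Let $h(z)=z\,\hg(f)(z)$ and $L(r)=\int_0^rM_q(\rho,h')\,d\rho$. The
product $fm$ is nondecreasing, so Lemma~\ref{le:reverse} gives
\[
(1-r)f(r)m(r)\le2\int_r^{r^*}f(t)m(t)\,dt\le2L(r^*).
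\]
Using \eqref{eq:convert}, \eqref{eq:shift}, \eqref{eq:hardy} and
\eqref{eq:cauchy}, in this order, we obtain
\[
\|bf\|_q\lesssim\|L(r^*)\|_{L^q_\om}\lesssim\|L\|_{L^q_\om}
\lesssim\|(1-r)M_q(r,h')\|_{L^q_\om}\lesssim\|h\|_{A^q_\om}.
\]
It remains to note that $|h|\le|\hg(f)|$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Put $V(r)=(1-r)\ho(r)$, and let $B$ denote the right-hand side in
Theorem~\ref{th:main}. Thus
\[
B=\sup_{0<r<1}b(r)V(r)^{\frac1q-\frac1p}\quad\text{if }p\le q,
\qquad B=\|b\|_s\quad\text{if }q<p .
\]
Lemma~\ref{le:regular} and the monotonicity of $m$ show that
\begin{equation}\label{eq:local}
\int_r^{r^*}\ho(t)\,dt\asymp V(r),\qquad
b(t)\gtrsim b(r)\quad\text{for }r\le t\le r^* .
\end{equation}

\subsection{Sufficiency}

Let $B<\infty$, $\|f\|_{A^p_\om}\le1$ and $\phi(r)=M_\infty(r,f)$. By
\eqref{eq:cauchy} and Lemma~\ref{le:muck}, $\phi$ is integrable, so that
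$\hg(f)$ is well defined, and $u=A\phi$ satisfies $\|u\|_p\lesssim1$. Since
$\phi$ is nondecreasing, so is $u$, and $|f|\le\phi\le u$ on $[0,1)$. Hence
Theorem~\ref{th:comparison}(i) gives
\[
\|\hg(f)\|_{A^q_\om}\lesssim\|bu\|_q .
\]
If $q<p$, then $\|bu\|_q\le\|b\|_s\|u\|_p\lesssim B$ by H\"older's inequality.
If $p\le q$, then $u(r)^pV(r)\lesssim\int_r^{r^*}u^p\,\ho\,dt\lesssim1$ by
\eqref{eq:local}. Therefore
\[
(bu)^q\le B^q\,(u^pV)^{\frac qp-1}\,u^p\lesssim B^qu^p,
\]
and again $\|bu\|_q\lesssim B$. In both cases $\|\hg\|\lesssim B$.

\subsection{Test functions}\label{sec:test}

Let $\phi\ge0$ be a bounded measurable function on $[0,1)$ that vanishes near
$1$, and let
\[
f(z)=\h(\phi)(z)=\int_0^1\frac{\phi(t)}{1-tz}\,dt .
\]
Then $f$ is analytic in a neighbourhood of $\overline{\D}$, and it is
nonnegative and nondecreasing on $[0,1]$. We claim that
\begin{equation}\label{eq:test}
A\phi\le2f\quad\text{on }[0,1),\qquad \|f\|_{A^p_\om}\lesssim\|\phi\|_p .
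\end{equation}
The first inequality holds because $1-tr\le2(1-r)$ for $t\ge r$. For the
second, note that
\[
M_p^p\Big(r,\frac1{1-z}\Big)\lesssim\int_0^\pi\frac{d\theta}{(1-r+\theta)^p}
\lesssim(1-r)^{1-p}.
\]
So the function $b$ attached to the symbol $\log\frac1{1-z}$ and the exponent
$p$ is bounded. Theorem~\ref{th:comparison}(i) and Lemma~\ref{le:muck} now
give $\|f\|_{A^p_\om}\lesssim\|\phi+A\phi\|_p\lesssim\|\phi\|_p$.

\subsection{Necessity}

Assume that $\hg:A^p_\om\to A^q_\om$ is bounded. Applying
Theorem~\ref{th:comparison}(ii) to $f=\h(\phi)$ and using \eqref{eq:test}, we
get
\begin{equation}\label{eq:key}
\|b\,A\phi\|_q\lesssim\|\hg\|\,\|\phi\|_p .
\end{equation}
By monotone convergence, this holds for every bounded measurable $\phi\ge0$.

If $p\le q$, take $\phi=\chi_{[r,1)}$. Then $A\phi=1$ on $[r,r^*]$ and
$\|\phi\|_p^p\le V(r)$. Hence \eqref{eq:local} and \eqref{eq:key} give
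\[
b(r)V(r)^{\frac1q}\lesssim\|\hg\|\,V(r)^{\frac1p},\quad 0<r<1,
\]
that is, $B\lesssim\|\hg\|$.

If $q<p$, take $\phi=b_n^{s/p}$, where $b_n=\min\{b,n\}$. By \eqref{eq:local},
$\phi(t)\gtrsim\phi(r)$ for $r\le t\le r^*$, so $A\phi\gtrsim\phi$ uniformly
in $n$. Since $1+\frac sp=\frac sq$, \eqref{eq:key} gives
\[
\|b_n\|_s^{s/q}=\|b_n\phi\|_q\lesssim\|\hg\|\,\|\phi\|_p
=\|\hg\|\,\|b_n\|_s^{s/p}.
\]
As $\|b_n\|_s$ is finite, it follows that $\|b_n\|_s\lesssim\|\hg\|$. Letting
$n\to\infty$, we obtain $B\lesssim\|\hg\|$. Theorem~\ref{th:main} is
proved.\hfill$\Box$

\section{Further results}\label{sec:further}

Theorem~\ref{th:comparison} does not require the condition $\Mp$, so the
target space may carry any regular weight.

\begin{corollary}
Let $1<p<\infty$, $1\le q<\infty$, $\om\in\R\cap\Mp$, $\nu\in\R$ and
$g\in\h(\D)$. Then the conclusions of Theorem~\ref{th:main} hold for
$\hg:A^p_\om\to A^q_\nu$, with $M_q(r,g')$ replaced by
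$M_q(r,g')\big(\hn(r)/\ho(r)\big)^{1/q}$.
\end{corollary}

\begin{proof}
Put $\widetilde b=b\,(\hn/\ho)^{1/q}$, so that
$\int_0^1|bu|^q\,\hn\,dr=\|\widetilde bu\|_q^q$. Applied to $\nu$,
Theorem~\ref{th:comparison} gives the same two estimates for
$\|\hg(f)\|_{A^q_\nu}$, with $\widetilde b$ in place of $b$. The function
$\widetilde b$ satisfies \eqref{eq:local}, because $\hn(r)\asymp\hn(r^*)$ and
$\ho$ is decreasing. Section~\ref{sec:test} involves only $\om$, and the rest
of Section~\ref{sec:proof} uses no other property of $b$.
\end{proof}

\end{document}
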